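\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BO}{\mathrm{BO}}
\newcommand{\BTop}{\mathrm{BTop}}
\newcommand{\TopO}{\mathrm{Top}/\mathrm{O}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfC}{\mathbf{C}}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem*{nex}{Example}
\newtheorem*{nrem}{Remark}

\begin{document}

\title[A note on lens spaces and pseudoisotopy in dimension $4$]
{A note on lens spaces and\\ pseudoisotopy in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
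We write down a diffeomorphism of $S^1\times L(5,2)$ that is homotopic to the
identity but not topologically pseudoisotopic to it. This reproves a theorem of
Krannich and Kupers without the surgery exact sequence, $L$-groups, or
stabilisation by $S^2\times S^2$.
\end{abstract}

\maketitle

A \emph{topological pseudoisotopy} from the identity to a diffeomorphism
$\varphi$ of a closed smooth manifold $X$ is a homeomorphism of $X\times[0,1]$
which is the identity on $X\times\{0\}$ and $\varphi$ on $X\times\{1\}$. It is a
\emph{smooth pseudoisotopy} if it is a diffeomorphism. Projecting to $X$ turns a
pseudoisotopy into a homotopy, and one may ask whether the existence of a
homotopy conversely implies that of a pseudoisotopy.

\medskip

\noindent For connected orientable $4$-manifolds this is so if the fundamental
group is trivial \cite[Theorem 1]{Kreck} or, more generally, free \cite{KK}.
Krannich and Kupers \cite{KK} showed that it fails in general:

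\begin{bigthm}[Krannich--Kupers]\label{thm:main}
Some closed smooth $4$-manifold has a diffeomorphism which is homotopic to the
identity, but admits no topological, and hence no smooth, pseudoisotopy to the
identity.
\end{bigthm}

They obtain such a diffeomorphism from the surgery exact sequence, the vanishing
of certain groups $L_5^s(\bfZ[\pi])$, and Quinn's stable $s$-cobordism theorem.
It is not explicit, and is defined on a connected sum with an unspecified number
of copies of $S^2\times S^2$.

In this note we prove Theorem~\ref{thm:main} by giving a formula. Fix coprime
positive integers $m$ and $q$ such that
\begin{equation}\label{equ:condition}
m\text{ is odd}\qquad\text{and}\qquad q^2\not\equiv1\pmod m.
\end{equation}
Write $C_m\subset S^1\subset\bfC$ for the group of $m$th roots of unity and
$L=L(m,q)$ for the quotient of $S^3\subset\bfC^2$ by the $C_m$-action
$\zeta\cdot(z,w)=(\zeta z,\zeta^qw)$. We will show that
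\begin{equation}\label{equ:twist}
\varphi\colon S^1\times L\longrightarrow S^1\times L,\qquad
\varphi(t,[z,w])=(t,[t^2z,t^{-2q}w])
\end{equation}
is as in Theorem~\ref{thm:main}. The homotopy to the identity comes from
$\pi_1(\SU(2))=0$ and $\pi_4(S^3)\cong\bfZ/2$, and the obstruction to a
pseudoisotopy is the first Pontryagin class of the mapping torus.

\begin{nex}
Condition \eqref{equ:condition} holds for $q=2$ and all odd $m\ge5$. The smallest
case is the diffeomorphism $(t,[z,w])\mapsto(t,[t^2z,t^{-4}w])$ of
$S^1\times L(5,2)$.
\end{nex}

\begin{nrem}
Two ideas are taken from \cite{KK}. One is to detect examples by odd torsion in
their stable tangential data, which persists in the topological category by
Kirby--Siebenmann. The other appears in a remark there on higher dimensions:
for $n\ge3$, one twists $S^3\times S^n$ by a class in $\pi_3(\SO(n+1))$ that dies
in the space of self-maps of $S^n$. The map \eqref{equ:twist} is a
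$4$-dimensional analogue of this. Our manifolds differ from the stabilised ones
of \cite{KK}, about which we make no claim.

Twists along circle actions on $3$-manifolds are a familiar construction (see
e.g.\ \cite{KMT}), and the power map $\rho$ below is the one from the classical
homotopy classification of lens spaces (see e.g.\ \cite[\S29]{Cohen}). Our mapping
tori are relatives of the $L(m,1)$-bundles over $S^2$ among which Ottenburger
\cite{Ottenburger} found homotopy equivalent but non-homeomorphic
$5$-manifolds, though his manifolds are stably parallelisable and ours are not.
\end{nrem}

\subsection*{Proof of Theorem~\ref{thm:main}}
Apart from textbook algebraic topology we use one result, and only to exclude
\emph{topological} pseudoisotopies: the homotopy fibre $\TopO$ of $\BO\to\BTop$
satisfies
\begin{equation}\label{equ:ks}
\pi_3(\TopO)\cong\bfZ/2\qquad\text{and}\qquad\pi_i(\TopO)=0\quad\text{for }i=0,1,2,4;
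\end{equation}
see \cite[Essay V, \S5]{KS}. The argument has three steps.

\medskip

\noindent\emph{Step 1: $\varphi$ is homotopic to the identity.}
Consider the loop $\gamma$ in $\Map(L,L)$, based at the identity, given by
$\gamma_t[z,w]=[tz,t^{-q}w]$ for $t\in S^1$. As
$\varphi(t,v)=(t,\gamma_{t^2}(v))$, it suffices to show that $[\gamma]^2$ is
trivial in $\pi_1(\Map(L,L),\id)$.

In the standard cell structure of $L$ \cite[Example 2.43]{Hatcher}, there is a
single $3$-cell, and the $2$-skeleton $K\subset L$ is the image of the disc
$\{(z,r)\in S^3\mid r\in\bfR_{\ge0}\}$. The only identifications made on this disc
are $(z,0)\sim(\zeta z,0)$ for $\zeta\in C_m$. The continuous map
\[
\rho\colon S^3\longrightarrow L,\qquad
\rho(z,rs)=[z,rs^q]\quad\text{for }r\in\bfR_{\ge0}\text{ and }s\in S^1
\]
satisfies $\rho(\zeta z,\zeta w)=\rho(z,w)$ for $\zeta\in C_m$. Since matrices
commute with scalars, we thus have a well-defined continuous map
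\[
\Phi\colon\SU(2)\longrightarrow\Map(K,L),\qquad \Phi(A)[z,r]=\rho(A\cdot(z,r)).
\]
It sends the diagonal matrix with entries $(t,t^{-1})$ to $\gamma_t|_K$, because
$\rho(tz,rt^{-1})=[tz,rt^{-q}]$. As $\SU(2)$ is simply connected, it follows that
$[\gamma]$ becomes trivial under the restriction fibration
$\Map(L,L)\to\Map(K,L)$, so it comes from the fundamental group of the fibre over
the inclusion $K\subset L$. This fibre is the space of extensions of the inclusion
over the $3$-cell, so it is homotopy equivalent to $\Omega^3L$ and its fundamental
group is $\pi_4(L)\cong\pi_4(S^3)\cong\bfZ/2$. Hence $[\gamma]^2$ is trivial.

\medskip

\noindent\emph{Step 2: the mapping torus $M$ of $\varphi$ has $2p_1(M)\neq0$ in
$\oH^4(M;\bfZ)$.}
Let $P$ be the mapping torus of the diffeomorphism $(t,s)\mapsto(t,ts)$ of
$S^1\times S^1$. Rotating the coordinate $s$ makes $P$ a principal $S^1$-bundle
over the torus $T^2$. Its clutching function has degree one, so its Euler class
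generates $\oH^2(T^2;\bfZ)$. By \eqref{equ:twist}, $M$ is the $L$-bundle over
$T^2$ associated with $P$ and the action $s\mapsto\gamma_{s^2}$. In other words,
$M$ is the quotient of $P\times S^3$ by the free action of $G=S^1\times C_m$ given
by
\begin{equation}\label{equ:action}
(s,\zeta)\cdot(e,z,w)=(e\cdot s^{-1},\ s^2\zeta\,z,\ s^{-2q}\zeta^q\,w).
\end{equation}
Each character $G\to S^1$ yields a complex line bundle
$(P\times S^3\times\bfC)/G$ over $M$, and products of characters correspond to
tensor products. Write $u,x\in\oH^2(M;\bfZ)$ for the first Chern classes arising
from $(s,\zeta)\mapsto s$ and $(s,\zeta)\mapsto\zeta$ respectively. We make four
observations:
\begin{enumerate}[leftmargin=0.7cm,label=(\alph*)]
\item\label{enum:relations}
We have $mx=0$ since $\zeta^m=1$. The class $u$ is pulled back from a generator of
$\oH^2(T^2;\bfZ)$, so $u^2=0$, and $u$ is Poincar\'e dual to a fibre $L\subset M$
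for a suitable orientation of $M$.

\item\label{enum:order}
The class $xu$ has order exactly $m$. To see this, let $y\in\oH^1(M;\bfZ/m)$
classify the $C_m$-cover $(P\times S^3)/S^1\to M$. Over a fibre this is the
universal cover $S^3\to L$, so $y|_L\colon\oH_1(L;\bfZ)\to\bfZ/m$ is an
isomorphism. Also $x|_L$ generates $\oH^2(L;\bfZ)$, being the image of a generator
under the isomorphism $c_1\colon\mathrm{Hom}(C_m,S^1)\to\oH^2(L;\bfZ)$. By
\ref{enum:relations} and Poincar\'e duality for $L$, the number
$\langle yxu,[M]\rangle=\langle (yx)|_L,[L]\rangle$ is therefore a generator of
$\bfZ/m$.

\item\label{enum:tangent}
Letting $(z,w)$ in \eqref{equ:action} also range over $\bfC^2$ gives a unitary
representation of $G$, and thus a vector bundle $E=(P\times S^3\times\bfC^2)/G$
over $M$. It is a sum of two complex line bundles, with first Chern classes $x+2u$
and $q(x-2u)$. The standard isomorphism $TS^3\oplus\bfR\cong S^3\times\bfC^2$ is
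$G$-equivariant, so as a real bundle $E$ is the sum of a trivial line bundle and
the vertical tangent bundle of $M\to T^2$. As $T^2$ is parallelisable, we get
$p_1(M)=p_1(E)$.

\item\label{enum:euler}
Since $E$ has a trivial real summand, its Euler class $q(x+2u)(x-2u)=qx^2$
vanishes. But also $mx^2=0$ and $q$ is coprime to $m$, so $x^2=0$.
\end{enumerate}
The first Pontryagin class of a sum of complex line bundles is the sum of the
squares of their first Chern classes, so \ref{enum:relations},
\ref{enum:tangent}, and \ref{enum:euler} give
\[
p_1(M)=(x+2u)^2+q^2(x-2u)^2=4(1-q^2)\cdot xu.
\]
By \eqref{equ:condition} the integer $8(1-q^2)$ is not divisible by $m$, so
$2p_1(M)\neq0$ by \ref{enum:order}.

\medskip

\noindent\emph{Step 3: $\varphi$ is not pseudoisotopic to the identity.}
A smooth or topological pseudoisotopy would descend to a diffeomorphism or
homeomorphism from $M$ to the mapping torus $T^2\times L$ of the identity. The
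latter is parallelisable, as $L$ is an orientable $3$-manifold. In the smooth case
this already contradicts Step~2.

In the topological case, we use that the microbundle underlying the tangent bundle
of a smooth manifold depends only on its topology \cite[Theorem 2.2]{Milnor}. The
map $M\to\BO$ classifying the stable tangent bundle would thus become
nullhomotopic in $\BTop$, so it would lift to $\TopO$, and $p_1(M)$ would be pulled
back from $\oH^4(\TopO;\bfZ)$. By \eqref{equ:ks} and the Hurewicz theorem we have
$\oH_3(\TopO;\bfZ)\cong\bfZ/2$ and $\oH_4(\TopO;\bfZ)=0$, so
$\oH^4(\TopO;\bfZ)\cong\bfZ/2$. This would force $2p_1(M)=0$, again contradicting
Step~2.\qed

\begin{nrem}
Step~1 works for all coprime $m$ and $q$, but some condition such as
\eqref{equ:condition} is needed for the conclusion. For $q=1$ the group $\SU(2)$
acts on $L$ itself and contains the loop $\gamma$, so $\varphi$ is isotopic to the
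identity.
\end{nrem}

\begin{thebibliography}{KMT23}

\bibitem[Coh73]{Cohen}
M.~M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in
Mathematics, vol.~10, Springer, 1973.

\bibitem[Hat02]{Hatcher}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem[KK24]{KK}
M.~Krannich and A.~Kupers, \emph{A note on homotopy and pseudoisotopy of
diffeomorphisms of $4$-manifolds}, C. R. Math. Acad. Sci. Paris \textbf{362}
(2024), 1515--1520.

\bibitem[KMT23]{KMT}
H.~Konno, A.~Mallick, and M.~Taniguchi, \emph{Exotic Dehn twists on
$4$-manifolds}, arXiv:2306.08607.

\bibitem[Kre79]{Kreck}
M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected
almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture
Notes in Math., vol.~763, Springer, 1979, pp.~643--663.

\bibitem[KS77]{KS}
R.~C. Kirby and L.~C. Siebenmann, \emph{Foundational essays on topological
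manifolds, smoothings, and triangulations}, Annals of Mathematics Studies,
vol.~88, Princeton University Press, 1977.

\bibitem[Mil64]{Milnor}
J.~Milnor, \emph{Microbundles. I}, Topology \textbf{3} (1964), suppl.~1, 53--80.

\bibitem[Ott11]{Ottenburger}
S.~Ottenburger, \emph{Simply and tangentially homotopy equivalent but
non-homeomorphic homogeneous manifolds}, arXiv:1102.5708.

\end{thebibliography}

\end{document}
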